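\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Res}{\mathrm{Res}\,}
\newcommand{\sgn}{\mathrm{sgn}\,}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\bz}{\bar z}

\begin{document}

\title{\textbf{Entropy discrepancy for a general CFT\\ in all even dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We compute the logarithmic term in the entanglement entropy of a conformal field theory in any even dimension $d\geq4$, through second order in the background and extrinsic curvatures. We use a clustering assumption, but neither holography nor a postulated regularization of the cone. The result is the Wald entropy of the trace anomaly plus a discrepancy, which is proportional to $C_T$ and is given in closed form. In six dimensions, with vanishing extrinsic curvature, second order is exact and yields a field theory derivation of the discrepancy of Hung, Myers and Smolkin. Total derivatives in the anomaly do not contribute.
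\end{abstract}

\tableofcontents

\section{Introduction}

Wald's formula \cite{Wald} assigns an entropy to any gravitational action. The conical singularity method \cite{FS} does the same without field equations, so it can be applied to the integrated trace anomaly. For a surface $\Sigma$ with rotational symmetry in the transverse plane, it identifies the logarithmic term in entanglement entropy with the Wald entropy of the anomaly. Without this symmetry there are corrections. In four dimensions the correction is quadratic in the extrinsic curvature \cite{Sol}. In six dimensions Hung, Myers and Smolkin \cite{HMS} found, by comparison with holography, a correction proportional to the charge $B_3$ which survives when the extrinsic curvature vanishes.

Two explanations have been offered. Astaneh, Patrushev and Solodukhin \cite{APS} attributed the discrepancy to the total derivative $\frac12\Box W^2$, evaluated on a cone regularized along the lines of \cite{FPS}. Miao and Guo \cite{MG} obtained it from the would-be logarithmic terms of \cite{Dong,Camps}, in the regularization of \cite{LM}, where total derivatives give nothing \cite{HM,DM}. Miao \cite{Miao} then included the extrinsic curvature in six dimensions, extending \cite{Safdi}. All these works postulate that the logarithmic term is the entropy of the anomaly on a smoothed cone, and let holography decide which smoothing is correct.

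Direct calculations in field theory have not reached the discrepancy. The first order in the geometry was treated in \cite{RS1,LP}. At second order the analysis of \cite{RS2} did not recover the extrinsic curvature term of \cite{Sol}. The second order shape dependence in flat space was later found for any CFT in \cite{FLP}, using methods of \cite{Faulkner}. States created by sources away from $\Sigma$ were treated in \cite{FHH}. To our knowledge there is no derivation, for a general CFT, of the terms quadratic in the background curvature in $d\geq6$, and no formula for the discrepancy in $d>6$.

In this note we supply both. We split the derivative with respect to the replica number into an ordinary variation of the metric and a derivative with respect to frequency. The first is fixed by the anomaly and the second by the two-point function in flat space. Their sum equals the entropy of the anomaly on one particular regularized cone, which we then evaluate in every even dimension. We work at the usual level of rigor of conformal perturbation theory, with the assumption stated in section 3.

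\section{Conformal anomaly and entropy in even dimensions}

Consider a Euclidean CFT without gravitational anomaly in $d=2M+4$ dimensions, $M\geq0$. We normalize the trace anomaly by $\ln Z=\ln(L/\epsilon)\int\sqrt g\,\CA+\dots$, and denote by $S$ the coefficient of $\ln(L/\epsilon)$ in the entropy $(1-n\partial_n)\ln Z_n|_{n=1}$.

Integration by parts and the Bianchi identities reduce the terms of $\CA$ quadratic in curvature to $W\Box^MW$ and $R\,\Box^MR$. Weyl invariance of the integrated anomaly excludes the latter. Hence
\be
\CA=\kappa\,W_{\mu\nu\rho\sigma}\Box^MW^{\mu\nu\rho\sigma}+\CA_3+(\text{total derivatives})\,,
\label{anom}
\ee
where $\CA_3$ is at least cubic in the curvature. We count the four-dimensional Euler density as a total derivative and omit topological terms in $S$. Perturbation theory does not see them, and the coefficient of the Euler number of $\Sigma$ is known from the sphere \cite{CHM}.

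The charge $\kappa$ equals $c/16\pi^2$ for $d=4$ and $B_3$ for $d=6$. In general
\be
\kappa=\frac{\pi^{d/2}\,(d-2)\,C_T}{2^{d+2}(d-3)(d+1)\,(d/2)!\,(d-2)!}\,,
\label{kappa}
\ee
with $C_T$ normalized as in \cite{OP}. To see this, take a traceless perturbation $f_{ij}$ that depends only on the two coordinates orthogonal to the directions $i,j$. The first term of (\ref{anom}) becomes $\kappa\frac{d-3}{d-2}\Tr f\Box^{d/2}f$. In $\frac18\iint ff\langle TT\rangle$, integration over the $d-2$ parallel directions replaces the tensor structure by the factor $\frac{d-1}{d+1}$. One then uses the Taylor expansion formula
\be
\iint\frac{f(x)f(x')\,d^Dx\,d^Dx'}{|x-x'|^{D+2k}}\supset\frac{2\pi^{D/2}\ln(L/\epsilon)}{4^k\,k!\,\Gamma(D/2+k)}\int f\,\Box^kf\,.
\label{logint}
\ee

Let $E^{\mu\nu\rho\sigma}$ be the variational derivative of the first two terms in (\ref{anom}) with respect to the Riemann tensor, at fixed metric and connection. With $\varepsilon_{\mu\nu}$ the binormal of $\Sigma$, the Wald entropy is
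\be
S_W=2\pi\int_\Sigma E^{\mu\nu\rho\sigma}\varepsilon_{\mu\nu}\varepsilon_{\rho\sigma}\,.
\ee

Near $\Sigma$ we use Fermi coordinates $y^i$ and $z=x^1+ix^2=re^{i\phi}$,
\be
ds^2=dr^2+r^2(1+r^2T)\,d\phi^2+2r^2U_i\,d\phi\,dy^i+\gamma_{ij}\,dy^idy^j\,,
\label{fermi}
\ee
where $T$, $U_i$ and $\gamma_{ij}=\gamma_{ij}|_\Sigma+2K_{aij}x^a+\dots$ are arbitrary smooth functions. We write this metric as $g=\delta+th$, with $h$ of compact support. We decompose $h=\sum_mh_m$, where $\mathcal L_{\partial_\phi}h_m=imh_m$.

The spin $s$ of a tensor component is the number of its lower $z$ indices minus the number of its lower $\bz$ indices. The operator $|\mathbf s|$ multiplies each component by $|s|$. We split $\Box=\Box_\perp+\Delta$ into transverse and tangential parts. With $\hat K_{aij}$ the traceless extrinsic curvature, we define on $\Sigma$ the tensors $Y^{(p)}_{aij}$ by
\be
Y^{(0)}_{zij}=\hat K_{zij}\,,\qquad Y^{(p)}_{zij}=-4\,\Box_\perp^{p-1}\nabla_{\bz}W_{zizj}\quad(p\geq1)\,,
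\label{Y}
\ee
and by the conjugate relations. A dot denotes the contraction of all indices. Our results, valid through order $t^2$, are the following.

\medskip
\noindent 1. The entropy is obtained by integrating $\CA$ over the regularized metric (\ref{reg}) below. Total derivatives in $\CA$ do not affect it.

\medskip
\noindent 2. One has $S=S_W+S_D$, where the discrepancy is
\be
\boxed{
\begin{aligned}
S_D={}&2\pi\kappa\int_\Sigma\ \sum_{p+q=M-1}\Box^pW\cdot|\mathbf s|\,\Box^qW\\
&-8\pi\kappa\int_\Sigma\ \sum_{j=0}^M\binom Mj\sum_{p+q=j}Y^{(p)}\cdot\Delta^{M-j}\,Y^{(q)}\,.
\end{aligned}}
\label{main}
\ee
The ordering of derivatives in (\ref{main}) matters only at third order. Sections 3--5 derive the first statement and section 6 the second.

\section{Replica metrics and the hyperbolic frame}

Following \cite{CHM} we pass to the metric $\hat g=g/r^2$. For $h=0$ the $n$-fold cover becomes $S^1\times H^{d-1}$, with a circle of length $\beta=2\pi n$, and the cutoff becomes $r>\epsilon$. The logarithmic term is defined as the part of $\ln Z_n$ proportional to $\int dr/r$, as in \cite{Dong2}. For a density $F$ we denote by $\Res F$ the coefficient of $1/r$ in $\int d\phi\,d^{d-2}y\,F$. Terms containing $\ln r$ are not counted in $\Res$.

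\medskip
\noindent{\it Clustering assumption.} For $n$ near $1$, connected stress tensor correlators on $S^1\times H^{d-1}$ decay with the geodesic distance $D$ as $e^{-\eta D}$, with $\eta>d-2$. The same holds at frequencies near the nonzero integers, and for the first derivatives in $n$ and in the frequency.

At $n=1$ the position space correlators have $\eta=d$. The assumption says that the stress tensor excites no relevant or marginal operator on the conical defect. It is expected to hold if the identity is the only singlet operator of dimension at most $d-2$. We make no claim for the free scalar, whose operator $\varphi^2$ is marginal on the defect \cite{LLPS}.

We use the assumption as follows. In an orthonormal frame of $\hat g$ the perturbation is a sum of terms $r^ke^{im\phi}f(y)$ with $k\geq0$. The response at $(r,y)$ is an integral of the correlator against the source at $(r\zeta,y+r\xi)$. Expanding $f$ in $r\xi$, the term of order $j$ is $r^{k+j}$ times a moment of the correlator, which converges for $k+j<\eta$. The volume element is $dr/r^{d-1}$, so only $k+j\leq d-2$ is needed. To this order the response in the hyperbolic frame is therefore a power series in $r$, free of logarithms, local in $y$ and differentiable in $n$.

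\medskip
\noindent{\it Continuation in $n$.} The density matrix is the ordered exponential
\[
\rho=\mathrm T\exp\Big[-\int_0^{2\pi}\Big(H+\sum_{m\neq0}V_me^{im\phi}\Big)d\phi\Big]\,,
\]
where $H$ includes the $\phi$-independent part of the perturbation. Let $E_A$ be the eigenvalues of $H$. Insert $e^{-\tilde E\phi}\sum_m\Psi_me^{im\phi}$ in the evolution equation. Second order perturbation theory then gives the eigenvalues $e^{-2\pi\tilde E_A}$ of $\rho$, with
\[
\tilde E_A=E_A-\sum_{m\neq0}\sum_B\frac{(V_{-m})_{AB}(V_m)_{BA}}{E_B-E_A+im}\,.
\]
Thus, for real $n$ and with $p_A=e^{-\beta E_A}/\Tr e^{-\beta H}$,
\be
\ln\Tr\rho^n=\ln\Tr e^{-\beta H}+\beta\sum_{m>0}\sum_{A,B}\frac{(p_A-p_B)(V_{-m})_{AB}(V_m)_{BA}}{E_B-E_A+i\omega}\bigg|_{\omega=m}.
\label{spec}
\ee
The inner sum is the spectral representation of a thermal two-point function, analytic for $\mathrm{Re}\,\omega>0$. Contact terms add polynomials in $\omega$.

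In (\ref{spec}) the frequency stays equal to $m$ as $n$ varies. Compare this with the metric $g(n)$ obtained from (\ref{fermi}) by $d\phi\to n\,d\phi$, keeping $0\leq\phi<2\pi$ and all coefficient functions unchanged. It exists for every real $n$, and its partition function is (\ref{spec}) with $\omega=m/n$.

\medskip
\noindent{\it Return to the original frame.} Let $\CT=\delta\ln Z/\delta g$ and $\CE=\delta\big(\int\sqrt g\,\CA\big)/\delta g$. The two frames differ by the Wess--Zumino action. This is $\int\sigma\sqrt g\,\CA$ plus terms containing only derivatives of $\sigma=-\ln r$. Hence, for $r>0$,
\be
\hat\CT\cdot\delta\hat g=(\CT+\CX)\cdot\delta g\,,\qquad \CX=-\CE\ln r+(\text{local terms without }\ln r)\,.
\label{WZ}
\ee
The $t$-derivative of the logarithmic coefficient of $\ln Z_n$ is the residue of (\ref{WZ}) with $\delta g=h$, taken on the $n$-fold cover. The local term $\CX$ contributes a multiple of $n$, which drops out of the entropy. Call the contribution of $\CT$ on the cover $\CF(n,t)$. For the metric $g(n)$ define similarly
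\[
F_t=\Res\big(\CT\cdot\partial_tg(n)\big)\,,\qquad F_n=\Res\big(\CT\cdot\partial_ng(n)\big)\,.
\]
By (\ref{spec}),
\be
\CF=n\Big[F_0+t\sum_{m\neq0}G_m(n,m)\Big]\,,\qquad F_t=n\Big[F_0+t\sum_{m\neq0}G_m(n,m/n)\Big]\,.
\ee
Here $F_0(n,t)$ comes from $h_0$. The function $G_m(n,\omega)$ is the residue of $h_{-m}$ contracted with the response to $h_m$, continued to the frequency $\omega$ in the half-plane $\mathrm{Re}\,(\omega/m)>0$.

At $n=1$ the metric and its stress tensor are smooth, while $h$ and $\partial_ng$ are bounded. So $\CF$ and $F_n$ vanish at $n=1$ for all $t$. Consequently
\be
\partial_tS=-\partial_n\CF=-\partial_nF_t-t\sum_{m\neq0}m\,\partial_\omega G_m(1,m)\,.
\label{split}
\ee

The first term is fixed by the anomaly. Since $\CE$ is a variational derivative, there is a local current $j^\mu$ such that
\be
h\cdot\delta\CE[\dot g]-\dot g\cdot\delta\CE[h]=\partial_\mu j^\mu\,,\qquad \dot g=\partial_ng(n)|_{n=1}\,.
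\label{current}
\ee
Let $\CJ(t)$ be the $r$-independent term of the flux $\int d\phi\,d^{d-2}y\,j^r$. The same identity holds for $\CX$, with the current $-j^\mu\ln r$ plus terms without logarithms.

In the hyperbolic frame $\hat F_t$ and $\hat F_n$ are the two derivatives of one logarithmic coefficient, so $\partial_n\hat F_t=\partial_t\hat F_n$. A radial derivative has a residue only if it acts on $\ln r$. Using (\ref{WZ}) and $F_n(1,t)=0$ we get
\be
\partial_nF_t=-\Res\big(h\cdot\delta\CX[\dot g]-\dot g\cdot\delta\CX[h]\big)=\CJ\,.
\label{flux}
\ee

\section{Two-point function at non-integer frequency}

The second term of (\ref{split}) involves only flat space. There the two-point function is fixed up to contact terms \cite{OP}, and the linear response is
\be
\CT=-\tfrac12\,\CD\ln(-\Box)\,h+\mathcal C\,h\,.
\label{resp}
\ee
Here $\CD$ is the linearization of $\CE$, and $\mathcal C$ is a scheme dependent differential operator with constant coefficients.

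For smooth tensors $h'$ and $h$ define
\be
P(u,v)=\Res\big[z^{-u}\bz^{-v}\,h'\cdot\CD(z^u\bz^vh)\big]\,.
\ee
The bracket is a Laurent series in $z,\bz$, and the residue is $2\pi$ times the coefficient of $1/z\bz$, integrated over $y$. So $P$ is a polynomial in $u$ and $v$. For $u=0$ no negative power of $z$ occurs, and for $v=0$ no negative power of $\bz$. Therefore
\be
P(u,v)=uv\,\big[\CB(h',h)+O(u,v)\big]\,,
\label{B}
\ee
which defines the bilinear form $\CB$. The same is true with any constant coefficient operator in place of $\CD$.

Take $m>0$. Raising the frequency by $\nu$ multiplies $h_m$ by $z^u\bz^v$ with $u=-v=\nu/2$, and $h_{-m}$ by the inverse factor. For large integer $\nu$ we can apply (\ref{resp}) directly. For $p-q$ large and positive, the Hankel transform gives
\[
(-\Box_\perp)^x\,z^p\bz^q=4^x\,\frac{\Gamma(p+1)\,\Gamma(x-q)}{\Gamma(p+1-x)\,\Gamma(-q)}\,z^{p-x}\bz^{q-x}\,.
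\]
The behavior of the source at large $r$ adds only terms $O(r^{p-q})$, which do not reach the residue. Differentiating at $x=0$ and expanding in $\Delta/\Box_\perp$, we find
\be
\begin{aligned}
\ln(-\Box)\,z^p\bz^qf(y)={}&\big[\psi(p+1)+\psi(-q)+\ln4-\ln z\bz\big]\,z^p\bz^qf\\
&+\sum_{j\geq1}\frac{(-1)^{j+1}\,z^{p+j}\bz^{q+j}\,\Delta^jf}{j\,4^j\,(p+1)_j\,(q+1)_j}\,,
\end{aligned}
\label{log}
\ee
where $\psi$ is the digamma function. We apply this to each Taylor monomial of $h_m$, with $p\to p+u$ and $q\to q+v$. Finitely many terms contribute to the residue.

The resulting function of $\nu$ is analytic and polynomially bounded at large $\mathrm{Re}\,\nu$. So is $G_m(1,m+\nu)$, which is a subtracted dispersion integral. By Carlson's theorem they coincide, and we may continue to small $\nu$, where $p$ and $q$ are again non-negative integers. There are three kinds of terms:
\begin{itemize}
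\item Terms with coefficients regular at $u=v=0$, including the one with $\mathcal C$, are $O(uv)$ by (\ref{B}).
\item The term $\ln z\bz$ gives $\frac12(\partial_u+\partial_v)P=\frac12(u+v)\CB+O(\nu^2)$, and $u+v=0$.
\item The pole $\psi(-q-v)=1/v+O(1)$, whose residue is the same for every $q$, gives $-\frac12u\,\CB+O(\nu^2)$.
\end{itemize}
Only the last is linear in $\nu$. For $m<0$ the roles of $z$ and $\bz$ are exchanged. In both cases
\be
m\,\partial_\omega G_m(1,m)=-\tfrac14|m|\,\CB(h_{-m},h_m)\,.
\ee
Together with (\ref{split}) and (\ref{flux}) this gives
\be
\partial_tS=-\CJ+\frac t4\sum_m|m|\,\CB(h_{-m},h_m)\,.
\label{CFT}
\ee
This is the field theory result. It depends on the anomaly only through $\CE$, so total derivatives in $\CA$ play no role.

\section{Regularized metric and total derivatives}

We now rewrite (\ref{CFT}) in geometric form. Choose smooth functions $\chi(r)$ and $\lambda(r)$ that vanish near $r=0$ and equal $1$ and $\ln r$, respectively, for $r\geq b$. Define a smooth metric $\tilde g$ by making in (\ref{fermi}) the replacements
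\be
d\phi\to\big(1+(n-1)\chi\big)\,d\phi\,,\qquad h_m\to e^{\alpha_m\lambda}\,h_m\,,\qquad \alpha_m=|m|\Big(\frac1n-1\Big)\,.
\label{reg}
\ee
For $r>b$ this is a perturbation of a flat cone, with the local flat coordinate $w=re^{in\phi}$. For $m>0$ the modes there are $w^{\alpha_m}h_m(w,\bar w)$ and $\bar w^{\alpha_m}h_{-m}(w,\bar w)$. These are the powers familiar from \cite{LM,Dong,Camps}.

Call the \emph{weight} of a term the total number of derivatives, normal or tangential, that act on $h$ at $\Sigma$. Residues have weight $d-2$. We shall repeatedly use the fact that, on the smooth metric $g$, a local expression with $k$ derivatives contains only terms of weight at least $k$.

Let $\CI(n,t)$ be the part of weight $d-2$ in $\int\sqrt{\tilde g}\,\CA$, through order $t^2$. For $r>b$ the modes $\pm m\neq0$ give an integrand proportional to $r^{2\alpha_m-2}$, and any flux is proportional to $r^{2\alpha_m}$. The mode $m=0$ gives neither, because there it is locally isometric to the smooth metric $\delta+th_0$. So for $n>1$ the integral converges and total derivatives integrate to zero. We claim that
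\be
S=-\partial_n\CI\,\big|_{n\to1^+}\,.
\label{cone}
\ee

We first note that the terms of weight $d-2$ obey
\be
\int_{r<r_0}h'\cdot\CD(\lambda h)=\tfrac14\,\CB(h',h)\,,\qquad r_0>b\,.
\label{lemma}
\ee
Indeed, $\CD h'$ has too high a weight, so integration by parts leaves only a flux at $r_0$, where $\lambda=\ln r$. With $r^{2u}h$, $u>0$, in place of $\lambda h$, the flux equals $\int_{r<r_0}h'\cdot\CD(r^{2u}h)=P(u,u)\,r_0^{2u}/2u$. The terms linear in $u$ give (\ref{lemma}).

Now $\partial_t\CI=\int\CE\cdot\partial_t\tilde g$. The region $r>b$ does not contribute to this integral. For $m>0$ a term of weight $d-2$ in $\bar w^{\alpha_m}h_{-m}\cdot\CD(w^{\alpha_m}h_m)$ would be proportional to $(w\bar w)^{\alpha_m-1}$, but the second factor has no negative power of $\bar w$. The case $m<0$ is conjugate.

We may therefore differentiate in $n$ under the integral over $r<r_0$. At $n=1$ we have $\partial_n\tilde g=\chi\dot g-t\lambda\sum_m|m|h_m$. Terms proportional to $\CE$ or to $\delta\CE[h]$ have weight at least $d$ and drop out. Using (\ref{current}) and (\ref{lemma}),
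\[
\partial_n\partial_t\CI=\int_{r<r_0}h\cdot\delta\CE[\chi\dot g]-t\sum_m|m|\int_{r<r_0}h_{-m}\cdot\CD(\lambda h_m)=\CJ-\frac t4\sum_m|m|\,\CB(h_{-m},h_m)\,.
\]
By (\ref{CFT}) this equals $-\partial_tS$. Both sides of (\ref{cone}) vanish at $t=0$, so the claim follows.

\section{Invariant $W\Box^MW$}

\noindent{\it Wald term.} We split $\CI$ at $r=r_0$. In the inner region we expand to first order in $n-1$ and integrate by parts. This gives $E^{\mu\nu\rho\sigma}\delta R_{\mu\nu\rho\sigma}$, terms linear in $\delta\Gamma$ and $\delta g$, and a flux at $r_0$. The coefficients of $\delta R$, $\delta\Gamma$ and $\delta g$ have weights at least $d-2$, $d-1$ and $d$.

So the only bulk term is $E|_\Sigma$ times the weight zero part of $\delta R$. That part is the curvature of the smoothed two-dimensional cone, whose integral is $2\pi(1-n)\varepsilon_{\mu\nu}\varepsilon_{\rho\sigma}$. It contributes $S_W$ to (\ref{cone}).

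There remain the flux and the outer integral. For $r>b$ the curvature is $O(t)$, so $\CA_3$ contributes to neither, and only the linearized Weyl tensor enters. Let $\Phi$ be a smooth tensor on the unperturbed smoothed cone which equals the linearized Weyl tensor for $r>b$, and equals it everywhere for $n=1$. The variation of $\Phi$ has weight at least one, so the integral of $\Phi\cdot\Box^M\Phi$ has no bulk term. It has the same flux and the same outer integral as before. Hence
\be
S_D=-\kappa\sum_{j=0}^M\binom Mj\,\partial_n\int\Phi\cdot\Box_\perp^j\Delta^{M-j}\Phi\,.
\label{SD}
\ee
Below we suppress the factor $\kappa\binom Mj\Delta^{M-j}$.

In the gauge (\ref{fermi}), every component of $h_m$ with $m>0$ is divisible by $z$. Those without a lower $z$ index are divisible by $z^2$, with the single exception of $2K_{zij}z$. In the Riemann tensor, two $z$ derivatives act only on components without a $z$ index. Therefore $\Phi=\Phi_{\rm reg}+\Phi_{\rm sing}$ for $r>b$. The mode $m>0$ of $\Phi_{\rm reg}$ is $w^{\alpha_m}$ times the Taylor series of $W$, with coefficients corrected at order $n-1$. The only other term is
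\be
(\Phi_{\rm sing})_{wiwj}=-\alpha_1(1+\alpha_1)\,\hat K_{zij}\,w^{\alpha_1-1}
\label{sing}
\ee
and its conjugate.

\medskip
\noindent{\it Regular terms.} Consider a monomial $z^p\bz^q$ in a component of spin $s$. Its orbital momentum is $\ell=p-q$, and $m=\ell+s$. Let $\Phi'$ be the other factor in (\ref{SD}). As in section 5, the outer integral vanishes. At first order in $n-1$ the inner integral is a flux. It is made of products of $\Box_\perp^i\Phi'$ and $\delta(\Box_\perp^{j-1-i}\Phi)$, with $r\partial_r$ acting on one factor, and we need its $r$-independent term.

On the flat cone
\[
\Box_\perp=\partial_r^2+r^{-1}\partial_r-r^{-2}(m/n-s)^2\,.
\]
Suppose first that $\ell\neq0$ and that the profile $r^{|\ell|+2k}$ were deformed to $r^{|m/n-s|+2k}$. Repeated application of $\Box_\perp$ would then produce only positive powers of $r$, and the flux would have no $r$-independent term. For $\ell=0$ the flux vanishes if the profile is left undeformed, since $(m/n-s)^2$ is of second order. In both cases the shift of the exponent that gives zero flux is $-(n-1)\,m\,\sgn\ell$, with $\sgn0=0$.

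The actual shift is $-(n-1)|m|$. The difference between the two is a term proportional to $\ln r$, to which (\ref{lemma}) applies. The contribution to $S_D$ is thus
\be
\tfrac14\big(|m|-m\,\sgn\ell\big)\,\CB_j\,,
\label{regreg}
\ee
where $\CB_j$ is the form (\ref{B}) for the operator $\Box_\perp^j=4^j\partial^j\bar\partial^j$. For $p+p'=j-1$ the coefficient of $\partial^jz^{p+u}$ is $u\,(-1)^{p'}p!\,p'!+O(u^2)$. It follows that
\be
\CB_j=2\pi\,4^j\int_\Sigma\ \sum_{p+p'=j-1}\ \sum_{q+q'=j-1}(-1)^{p'+q'}\,\partial^{p'}\bar\partial^{q'}W\cdot\partial^p\bar\partial^qW\,.
\ee

The Weyl tensor has $|s|\leq2$, so the prefactor in (\ref{regreg}) is nonzero in only two cases.

For $\ell=0$ it equals $|s|/4$, and we obtain $2\pi\sum_{p+p'=j-1}\Box_\perp^{p'}W\cdot|\mathbf s|\Box_\perp^pW$. The sum over $j$ is done with the identity
\[
\sum_j\binom Mj\Delta^{M-j}\,\frac{x^j-x'^j}{x-x'}=\sum_{p+p'=M-1}(x+\Delta)^p(x'+\Delta)^{p'}\,.
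\]
This gives the first line of (\ref{main}).

For $s=\pm2$, $\ell=\mp1$ the prefactor equals $1/2$. The contraction of two components of spins $2$ and $-2$ is $16\,W_{zizj}W_{\bz i\bz j}$. Adding the two signs of $s$, we obtain
\be
-512\pi\sum_{p+q=j-2}\Box_\perp^p\bar\partial W_{zizj}\ \Box_\perp^q\partial W_{\bz i\bz j}=-32\pi\sum_{\substack{p+q=j\\ p,q\geq1}}Y^{(p)}_{z}\,Y^{(q)}_{\bz}\,,
\label{YY}
\ee
where the tangential indices of $Y$ are contracted.

\medskip
\noindent{\it Singular terms.} Integrating by parts, we put $\Box_\perp^j$ on $\Phi_{\rm reg}$ in the cross terms. The inner region then does not contribute. The cross terms have too high a weight there, and the square of $\Phi_{\rm sing}$ is $O((n-1)^2)$. The outer region contributes through the enhancement noticed in \cite{Dong},
\[
\alpha_1^2\int_{r>r_0}(w\bar w)^{\alpha_1-1}=-\pi\alpha_1+O(\alpha_1^2)=\pi(n-1)+\dots\,.
\]

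The square of (\ref{sing}) survives only for $j=0$, because (\ref{sing}) is holomorphic. It gives $-32\pi\hat K_z\hat K_{\bz}$.

For $j\geq1$, the term of $\Box_\perp^j\Phi_{\rm reg}$ that pairs with (\ref{sing}) comes from the monomial $w^j\bar w^{j-1+\alpha_1}$. It equals
\[
\alpha_1\,4^j\,\partial^j\bar\partial^{j-1}W_{\bz i\bz j}\ \bar w^{\alpha_1-1}=-\alpha_1\,Y^{(j)}_{\bz}\,\bar w^{\alpha_1-1}\,.
\]
The cross terms therefore give $-32\pi\big(\hat K_zY^{(j)}_{\bz}+\hat K_{\bz}Y^{(j)}_z\big)$.

These are precisely the terms with $p=0$ or $q=0$ that are missing in (\ref{YY}). Since $Y\cdot Y'=2(Y_zY'_{\bz}+Y_{\bz}Y'_z)$, the total is the second line of (\ref{main}). This completes the derivation.

\section{Dimensions four, six and eight}

As usual, we take the full logarithmic coefficient to be the integral of a local density. Formula (\ref{main}) then fixes every term with at most two factors of the background or extrinsic curvature.

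In $d=4$ there are no other terms, and we recover the formula of \cite{Sol},
\be
S=\frac c{2\pi}\int_\Sigma\big(W_{abab}-\hat K\cdot\hat K\big)\,.
\ee
The second term is the one that was missing in \cite{RS2}.

In $d=6$ we have
\be
S_D=2\pi B_3\int_\Sigma\Big(W\cdot|\mathbf s|W+4\,\nabla_k\hat K\cdot\nabla^k\hat K-8\,\hat K\cdot Y^{(1)}\Big)\,.
\label{six}
\ee
If $K_{aij}=0$, a density of dimension four is at most quadratic in the curvature, so (\ref{six}) is exact. For the metrics of \cite{APS} the spin one components of $W$ vanish on $\Sigma$. The spin two components of $W_{aibj}$ are $-\hat H^{ab}_{ij}$, where $\hat H$ is the doubly traceless part of the coefficient of $x^ax^b$ in $\gamma_{ij}$. Then
\be
S_D=16\pi B_3\int_\Sigma\hat H^{ab}_{ij}\hat H^{ab,ij}\,,
\ee
which is the discrepancy of \cite{HMS} in the form given in \cite{APS}.

The general case $K_{aij}=0$ also has a spin one part. In the variables of \cite{MG,Miao}, the squared norms of the parts of $W$ with $|s|=2$ and $|s|=1$ are $32\,\bar Q_{zz}\bar Q_{\bz\bz}$ and $216\,V_zV_{\bz}$. We obtain $B_3(128\pi\bar Q_{zz}\bar Q_{\bz\bz}+432\pi V_zV_{\bz})$, in agreement with those papers.

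Equation (\ref{six}) also shows why the total derivative used in \cite{APS} gives the right number. Their regularization replaces $r^{|m|}$ by $r^{n|m|}$, so a component of spin $s$ behaves as $r^{(n-1)|s|}$. The flux of $\frac12\Box W^2$ through a circle of finite radius is then $2\pi(n-1)\int_\Sigma W\cdot|\mathbf s|W$. This is the structure in (\ref{six}), although the entropy itself does not depend on the coefficient of $\Box W^2$ in the anomaly.

In $d=8$ the result is
\be
\begin{aligned}
S_D=4\pi\kappa\int_\Sigma\Big(&W\cdot|\mathbf s|\Box W-2\,\hat K\cdot\Delta^2\hat K-8\,\hat K\cdot\Delta Y^{(1)}\\
&-4\,\hat K\cdot Y^{(2)}-2\,Y^{(1)}\cdot Y^{(1)}\Big)\,.
\end{aligned}
\ee
Its last term has no analog in six dimensions. It is a second source of discrepancy for surfaces without extrinsic curvature.

\section{Test metrics}

We give two independent checks of the terms with extrinsic curvature.

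\medskip
\noindent{\it Deformed plane.} Take the surface $x^a=\xi^a(y)$ in flat space. Then $W=0$ and $S_W=0$, and $\hat K_{aij}$ is, up to sign, the traceless part of $\partial_i\partial_j\xi_a$. From (\ref{main}) and (\ref{kappa}),
\be
S=-8\pi\kappa\,\frac{d-3}{d-2}\int\xi_a\Delta^{d/2}\xi_a=-\frac{2\pi^{d/2+1}\,C_T}{2^d\,(d+1)\,(d/2)!\,(d-2)!}\int\xi_a\Delta^{d/2}\xi_a\,.
\ee
According to \cite{FLP}, the second shape variation of the entropy in any CFT is $-\frac{2\pi^2C_T}{d+1}|y-y'|^{2-2d}$. Formula (\ref{logint}) with $D=d-2$ and $k=d/2$ turns this into exactly the same expression, for every even $d$.

\medskip
\noindent{\it Mixed term in $d=6$.} Consider
\be
ds^2=dz\,d\bz+(e^f)_{ij}\,dy^idy^j\,,\qquad f=Az+Cz^2\bz+\text{c.c.}\,,
\ee
where $A$ and $C$ are constant, symmetric and traceless. Put $\Theta=\Tr\partial_af\partial_af$ and $X=\Tr(A\bar C+\bar AC)$, so that $\Box\Theta=32X$ on $\Sigma$. We have $R_{aa}=R=-\Theta/4$. The Schouten tensor $\mathsf P$ and the Weyl tensor then satisfy
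\[
\mathsf P_{aa}=-\Theta/20\,,\qquad \mathsf P^\mu_{\ \mu}=-\Theta/40\,,\qquad W_{1212}=\Theta/20\,.
\]
The linearized curvature vanishes on $\Sigma$, so per unit volume $S_W=16\pi B_3\Box W_{1212}=\frac{128}5\pi B_3X$. Also $Y^{(0)}_z=A/2$ and $Y^{(1)}_z=4C$, so $S_D=-64\pi B_3X$. For Einstein gravity in the units of \cite{APS}, $B_3=1/384$, and the sum is $S=-\pi X/10$.

In these units the holographic entropy \cite{RT} is $2\pi$ times the minimal area. The minimal surface is displaced only at order $f^2$, which changes the area at order $f^4$. The logarithmic term therefore comes from the fourth order Fefferman--Graham coefficient $g^{(4)}=\frac14\mathsf P^2-\frac18\mathsf B$ \cite{dHSS}, where $\mathsf B$ is the traceless Bach tensor:
\be
S=\pi\,\gamma^{ij}g^{(4)}_{ij}=\frac\pi8\,\mathsf B_{aa}=\frac\pi8\,\Box\big(\mathsf P_{aa}-\mathsf P^\mu_{\ \mu}\big)=-\frac{\pi X}{10}\,.
\ee
The two calculations agree.

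\section{Conclusions}

For any even-dimensional CFT that obeys the clustering assumption, we have shown that the trace anomaly determines the logarithmic term in entanglement entropy through second order in the curvatures. The departure from the Wald entropy is given by (\ref{main}) and depends on the theory only through $C_T$. In particular, the six-dimensional discrepancy holds beyond holographic theories. At this order the regularization of the cone follows from the frequency dependence of the two-point function, and total derivatives drop out, as argued in \cite{HM,DM}.

We have not treated terms with three or more curvatures, such as $W\hat K^2$ and $\hat K^4$ in six dimensions. They require the frequency continuation of higher correlators, and our argument does not show that the anomaly determines them.

\end{document}
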